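\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\proofbegin}{\noindent{\bf Proof}. }
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\RP}{{\mathbf {RP}}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{Deforming codimension two submanifolds to skew branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A closed curve in $\R^3$ is a skew loop if no two of its tangent lines are parallel. Steinhaus expected that there were none. Segre \cite{Se} found the first ones, and Wu \cite{Wu} showed that they occur in every knot type. In higher dimensions, an immersion $f:M^n\to\R^{n+2}$ is called a {\em skew brane} if its tangent Gauss map $G:M\to X$ is injective; here $X$ is the Grassmannian of $n$-dimensional subspaces of $\R^{n+2}$. Since $\dim X=2n$, this cannot be achieved by general position.

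Let us recall what is known. Closed skew branes do not lie on non-degenerate quadrics \cite{GS,Ta,SS}. There is also a topological obstruction, due to Lai \cite{La}: a closed oriented embedded submanifold with Euler characteristic $\chi\neq0$ has {\em negatively parallel} tangent spaces, that is, parallel ones with opposite orientations. Generically there are at least $\chi^2/4$ such pairs. Tabachnikov and Tyurina \cite{TT} gave a new proof and obtained the bound $|d^2-(1-g)^2|$ for immersed surfaces of genus $g$ in $\R^4$ with algebraic number of double points $d$. They also constructed skew perturbations of the round odd-dimensional spheres and of the product torus in $\R^4$, and an immersed 2-sphere without negatively parallel tangent planes. We know of no other closed skew branes of dimension greater than one in the literature.

We prove that the intersection number behind these bounds is the only obstruction. Throughout, all maps are $C^\infty$, the manifold $M$ is closed and connected, and $n\geq2$. If $M$ is oriented and $n=2m$, let $e$ be the value on $[M]$ of the $m$th power of the normal Euler class, and set
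$$
N=|\chi^2-e^2|/4.
$$
If $n$ is odd or $M$ is non-orientable, set $N=0$. We say that $f$ {\em can be deformed} to a map with some property if such a map can be reached by an arbitrarily $C^0$-small regular homotopy, which is an isotopy if $f$ is an embedding.

\begin{theorem}\label{main}
An immersion or embedding $f:M^n\to\R^{n+2}$ can be deformed to a skew brane if and only if $N=0$. In this case the Gauss map can be made a smooth embedding, except that one singular point is allowed if $M$ is a non-orientable surface.
\end{theorem}

For oriented embedded submanifolds $e=0$, and we obtain the converse of Lai's theorem.

\begin{corollary}
A closed connected orientable submanifold $M^n\subset\R^{n+2}$ is isotopic to a skew brane if and only if $\chi(M)=0$. A non-orientable one is always isotopic to a skew brane.
\end{corollary}

Thus every knotted torus and every projective plane in $\R^4$ can be made skew. Every closed connected 3-manifold embeds in $\R^5$ \cite{Wa1}, and hence does so as a skew brane.

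The lower bounds of Lai and of Tabachnikov and Tyurina are special cases of the number $N$. Both are attained in every isotopy or regular homotopy class.

\begin{theorem}\label{sharp}
If $M$ is oriented, then $f$ can be deformed so that its Gauss map is a self-transverse immersion and there are exactly $N$ pairs of negatively parallel tangent spaces. If $n\geq3$, one can arrange that there are no other parallel pairs.
\end{theorem}

In Section \ref{top} we deduce both theorems from an $h$-principle. Let $\Sigma\subset M$ be a finite set, possibly empty. Call a map $L:M\to X$ an {\em embedding off $\Sigma$} if it is an immersion on $M\setminus\Sigma$, and $L(x)=L(y)$ with $x\neq y$ occurs only for $x,y\in\Sigma$.

\begin{theorem}\label{hpr}
Suppose that the Gauss map of $f$ is homotopic, relative to a neighborhood of $\Sigma$, to an embedding off $\Sigma$. Then $f$ can be deformed, without changing its infinite jets at $\Sigma$, so that its Gauss map is an embedding off $\Sigma$.
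\end{theorem}

The proof occupies most of Section \ref{constr}. We change one coordinate at a time. This idea comes from the removal of singularities of Gromov and Eliashberg \cite{GE}, which was applied to two-point conditions by Sz\H{u}cs \cite{Sz} and Harrison \cite{Ha}. As in the cylinder constructions of \cite{GS,TT}, the Gauss map of the remaining coordinates is a fixed map to $\RP^n$. The new point is that injectivity, a non-local condition on $M$, becomes an ample differential relation over $\RP^n$ when all sheets are varied together. Gromov's convex integration \cite{Gr} then applies.

The same observation proves Conjecture 3.1 of \cite{TT}, whose case $n=1$ is the cylinder lemma of Ghomi and Solomon \cite{GS}.

\begin{theorem}\label{cyl}
Let $n\geq 3$ be odd, and let $W^n\subset\R^{n+1}$ be a closed convex hypersurface of positive curvature that is not centrally symmetric. Then the cylinder $W\times\R$ has a section that is a skew brane.
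\end{theorem}

We neither use nor prove the more general Conjecture 3.2 of \cite{TT} on zeros of 1-forms.

\section{Topology of the Gauss map}\label{top}

In this section we prove Theorems \ref{main} and \ref{sharp}, assuming Theorem \ref{hpr}.

Let $\tilde X$ be the Grassmannian of oriented subspaces and $\sigma$ its deck involution over $X$. It is a complex quadric, and $\sigma$ is complex conjugation. So $\tilde X$ is simply connected, has no odd homology, and $\deg\sigma=(-1)^n$. For $n=2$ one has $\tilde X=S^2\times S^2$, with $\sigma$ antipodal on both factors.

Let $\tilde M$ be the orientation cover of $M$. A map $L$ homotopic to $G$ lifts to an equivariant map $\tilde L:\tilde M\to\tilde X$. If $M$ is oriented, we regard it as a component of $\tilde M$ and call a double point $L(x)=L(y)$ {\em negative} if $\tilde L(x)=\sigma\tilde L(y)$. For non-orientable $M$, no double point is called negative.

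The first lemma is the computation of \cite{La,TT}, with the normal Euler class retained.

\begin{lemma}\label{inter}
If $M$ is oriented, the intersection number of $\tilde G_*[M]$ and $\sigma_*\tilde G_*[M]$ is $\pm2N$.
\end{lemma}

\proofbegin For odd $n$ both classes vanish. Let $n=2m$, and let $x,y$ be the Euler classes of the tautological bundles of ranks $n$ and $2$. By \cite[Section 2]{TT}, $x$ and $y^m$ form a basis of $H^n(\tilde X;\Q)$, and $x^2=2$, $y^{2m}=2(-1)^m$, $xy=0$. The class $c$ dual to $\tilde G_*[M]$ satisfies $cx=\chi$ and $cy^m=e$, so $2c=\chi x+(-1)^me\,y^m$. Since $\sigma^*x=-x$ and $\sigma^*y=-y$, we get $c\cdot\sigma^*c=(e^2-\chi^2)/2$. \proofend

Hence $N=0$ for a skew brane. As $N$ is invariant under regular homotopy, this proves the necessity in Theorem \ref{main}.

\begin{lemma}\label{formal}
Unless $M$ is a non-orientable surface, $G$ is homotopic to a self-transverse immersion $L$ with exactly $N$ negative double points. If $n\geq3$ or $N=0$, one can choose $L$ with no other double points.
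\end{lemma}

\proofbegin Let $n\geq3$, and start with any self-transverse immersion $L$ homotopic to $G$. We use the Whitney trick \cite{Wh}, \cite[Chapter 5]{Wa2}. It cancels two double points if they lift to double points of $\tilde L$ of opposite signs whose corresponding branches lie in the same components of $\tilde M$. Indeed, join the branches by generic arcs in $\tilde M$; the resulting loop is contractible in $\tilde X$, hence so is its projection to $X$.

A double point that is not negative has a lift with both branches in one component. It therefore cancels against a local Whitney kink of suitable sign.

A negative double point gives two intersection points, $(x,y)$ and $(y,x)$, of $\tilde L|_M$ and $\sigma\tilde L|_M$. Their signs differ by the factor $(-1)^n\deg\sigma=1$. Thus negative double points have well-defined signs, whose sum is $\pm N$ by Lemma \ref{inter}. After cancelling opposite pairs, $N$ of them remain.

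Let $n=2$. The homotopy class of $\tilde G:M\to S^2\times S^2$ is determined by the degrees $d_1,d_2$ of its components, and $N=|d_1d_2|$ by Lemma \ref{inter}. Take $|d_1|$ spheres $S^2\times\{q_i\}$ and $|d_2|$ spheres $\{p_j\}\times S^2$, suitably oriented, with all $p_j,q_i$ in the open northern hemisphere. Add a small copy of $M$, and connect all these surfaces by thin tubes, respecting orientations. In $X$, each pair $(i,j)$ gives one negative and one non-negative double point, and there are no others. \proofend

If $N=0$, Theorem \ref{hpr} with $\Sigma=\emptyset$ now gives Theorem \ref{main}, except for non-orientable surfaces.

To prove Theorem \ref{sharp}, let $\Sigma$ be the preimage of the double points of $L$. Rotate a small piece of $f$ around each $x\in\Sigma$ so that its tangent space follows the track of $x$ under the homotopy from $G$ to $L$. After this, $G$ and $L$ are homotopic relative to $\Sigma$.

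At a double point, both sheets of $f$ are graphs of $\R^2$-valued functions on the same plane. By a $C^1$-small change, make their pairs of Hessians equal to $(I,0)$ and $(0,T)$, with $T$ invertible. Then $G$ has a transverse double point, and we choose the sign of $\det T$ so that its sign is the same as for $L$. A local isotopy of $X$ now carries $L$ to a map that equals $G$ near $\Sigma$, and the homotopy can be made stationary near $\Sigma$. Theorem \ref{hpr} applies and gives Theorem \ref{sharp}.

For non-orientable surfaces we need a supply of singular points.

\begin{lemma}\label{model}
For every oriented knot there is a germ of a surface in $\R^4$ whose Gauss map is injective, is an immersion away from the origin, and has this knot as its link.
\end{lemma}

\proofbegin By Alexander's theorem, the knot is a closed braid $\theta\mapsto(e^{ir\theta},\gamma(\theta))\in S^1\times\C$. Consider the graph of the smooth function
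$$
\varphi(z)=\frac{z^{r+1}}{r+1}+2s^2e^{-1/s}e^{-i\theta}\gamma(\theta),\qquad z=se^{i\theta}.
$$
In a chart $\C^2\subset X$, its Gauss map is $(\varphi_z,\varphi_{\bar z})$. Here $\varphi_z-z^r$ is flat at $0$, and $\varphi_{\bar z}=e^{-1/s}(\gamma+s(3\gamma+i\gamma'))$. Use the coordinate $\zeta=z(\varphi_z/z^r)^{1/r}$, which differs from $z$ by a flat function. Writing now $\zeta=se^{i\theta}$, the Gauss map is
$$
(s^re^{ir\theta},\ e^{-1/s}\gamma_s(\theta)),
$$
where $\gamma_s\to\gamma$ in $C^1$ as $s\to0$. It embeds each small circle $|\zeta|=s$ into the boundary of the bidisc of radius $s^r$ as the given braid. The assertions follow. \proofend

Let $M$ be a non-orientable surface with $\kappa=2-\chi$ cross-caps. An equivariant map $\tilde M\to S^2$ covers a map $M\to\RP^2$ of mod 2 degree $w_1^2[M]$, so its degree is congruent to $\kappa$ mod 2. For two such maps that agree on a disc, the only obstruction to an equivariant homotopy relative to this disc lies in the top twisted cohomology group $\Z$. It equals half the difference of their degrees. Let $d_1,d_2$ be the degrees of the components of $\tilde G$. We construct a surface with the same degrees.

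In the 3-manifold $(\text{equator})\times S^2$, choose $\kappa$ disjoint $\sigma$-invariant oriented circles whose winding numbers along the equator are odd and add up to $d_1$. Let $D_2\subset S^2$ be a disc whose interior contains their projections to the second factor. Let $D_1$ be a polar cap slightly smaller than a hemisphere, and let $\Delta=D_1\times D_2$. Extend the circles along the meridians to annuli running from $\Delta$ to $\sigma\Delta$. Add several oriented discs $\{p_j\}\times(S^2\setminus D_2)$, with $p_j$ interior to $D_1$, and their $\sigma$-images.

In $X$ we obtain $\kappa$ M\"obius bands and several discs, disjointly embedded outside the ball $\Delta$. Join their boundaries into a knot by the minimal number of bands, respecting the boundary orientations, and shrink $\Delta$ slightly. The result is an embedding of $M$ minus a disc into the complement of $\Delta$. When the disc is filled in inside $\Delta$, the first degree is $d_1$. Each $p_j$ changes the second degree by $\pm2$, as we please, so this degree can be made equal to $d_2$.

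By a $C^1$-small deformation, make $f$ coincide near a point $x_0$ with the germ of Lemma \ref{model} for this knot. Move $\Delta$ by an isotopy onto a small bidisc of that lemma, matching the lifts to $\tilde X$ and the two oriented knots, and fill in the disc by $G$. We get an embedding off $\{x_0\}$ that equals $G$ near $x_0$ and has the same degrees. Theorem \ref{hpr} with $\Sigma=\{x_0\}$ completes the proof of Theorem \ref{main}.

\begin{remark}
{\rm The exceptions for surfaces are necessary. A connected smoothly embedded surface of bidegree $(d_1,d_2)$ in $S^2\times S^2$, with $d_1d_2\neq0$, has genus at least $(|d_1|-1)(|d_2|-1)$ \cite{Ru}. The Gauss map of an oriented surface has degrees $(\chi\pm e)/2$, see \cite[Section 2]{TT}. So an embedded oriented surface of genus $g\geq5$ whose Gauss map is an immersion also has parallel tangent planes with equal orientations. For a Klein bottle with normal Euler number 4, the covering torus has degrees $\pm4$. It can be made skew, but its Gauss map cannot be made a smooth embedding.}
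\end{remark}

\section{Construction of skew branes}\label{constr}

\subsection{Twisted Gauss maps}

A bundle monomorphism $\Phi:TM\to\R^{n+2}$ has a Gauss map $x\mapsto\Phi(T_xM)$. Consider maps $A:M\to GL^+(n+2)$ that equal $I$ near $\Sigma$. Call $f$ {\em $A$-skew} if the Gauss map of $A\,df$ is an embedding off $\Sigma$. Choose the coordinates so that no basic vector is tangent to $f$ at a point of $\Sigma$. All deformations below preserve the jets of $f$ at $\Sigma$.

\begin{lemma}\label{row}
Let $f$ be $A$-skew, and let $A'$ differ from $A$ in one row only. Then $f$ can be deformed to an $A''$-skew map, where $A''$ is arbitrarily $C^0$-close to $A'$ and every constant row of $A'$ is unchanged in $A''$.
\end{lemma}

Theorem \ref{hpr} follows from this lemma. Lift the given homotopy of $G$ to a homotopy of maps $M\to SO(n+2)$ that starts at $I$ and is stationary near $\Sigma$. Then $f$ is skew with respect to its end. Subdivide the homotopy finely, and go back along it, passing from each matrix to the preceding one by replacing the rows one at a time. There are finitely many steps. If the errors in Lemma \ref{row} are small enough, all the matrices that occur have positive determinants. In the last round we insert the rows of $I$. They are constant, so no later step changes them, and we finish with an $I$-skew map.

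To prove Lemma \ref{row}, assume that the row in question is the last one. For $t\in[0,1]$ the matrix $A_t=(1-t)A'+tA$ is invertible. Write
$$
\Phi_t=A_t\,df=(\Psi,\alpha_t),
$$
where $\Psi$ is an $\R^{n+1}$-valued 1-form independent of $t$, and $\alpha_t$ is a scalar 1-form. Let $G_t$ be the Gauss map of $\Phi_t$; thus $G_1$ is an embedding off $\Sigma$. Let $K$ be the set where $\Psi$ is not injective, that is, where $G_t(x)$ contains the last basic vector $e_{n+2}$. It is disjoint from $\Sigma$.

\begin{lemma}\label{onefn}
After an arbitrarily small perturbation of $f$, the following holds. For every positive continuous function $\eta$ on $M\setminus K$, there is a function $\phi$ on $M$ such that the Gauss map of $\Phi=(\Psi,\alpha_0+d\phi)$ is an embedding off $\Sigma$. Moreover, $\phi$ is flat on $K$, vanishes near $\Sigma$, and satisfies $|\phi|\leq\eta$ outside $K$.
\end{lemma}

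\noindent{\bf Proof of Lemma \ref{row} from Lemma \ref{onefn}}. The vector field $w=(A')^{-1}e_{n+2}$ is tangent to $f$ exactly on $K$. So, for small $\eta$, the map
$$
(x,s)\mapsto f(x)+s\,w(x),\qquad x\notin K,\quad |s|\leq\eta(x),
$$
is an immersion. If $f$ is an embedding, then for small $\eta$ this map is injective and misses $f(K)$. Hence $f+t\phi w$, $0\leq t\leq1$, is a regular homotopy, and an isotopy in the embedded case. Its end $f'$ satisfies
$$
A'df'=\Phi+\phi\,A'dw.
$$
Let $\Lambda$ be the left inverse of $A'df'$ that vanishes on the orthogonal complement of its image, and set
$$
A''=(I-\phi\,A'dw\,\Lambda)A'.
$$
Then $A''df'=\Phi$, and $A''=I$ near $\Sigma$.

Let $\lambda(x)$ be the least singular value of $\Psi$ at $x\notin K$; that of $\Phi$ is no smaller. If $\eta|A'dw|\leq\varepsilon\lambda$, then $|\phi\,A'dw\,\Lambda|\leq\varepsilon/(1-\varepsilon)$. So $A''$ is close to $A'$. Finally, if a row of $A'$ is constant, then differentiating $A'w=e_{n+2}$ shows that the same row of $A'dw$ is zero. \proofend

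The next two subsections prove Lemma \ref{onefn}.

\subsection{General position}

Let $B=\RP^n$ be the space of hyperplanes in $\R^{n+1}$, and $E\to B$ the tautological bundle of rank $n$. Working locally on $B$, we identify a hyperplane with its unit normal $b$, and $T_bB$ with $E_b$. A subspace $T\in X$ not containing $e_{n+2}$ is the graph of a linear function $\langle V,\cdot\rangle$ on some $E_b$. So, outside $K$, the Gauss map of $(\Psi,\beta)$ is a map $(\nu,V)$ to $E$, and its projection $\nu:M\setminus K\to B$ does not depend on the 1-form $\beta$.

Let $F_b$ be the zero set of the 1-form $\omega_b=\langle b,\Psi\rangle$. Then $F_b\setminus K=\nu^{-1}(b)$, and the set $\hat M=\{(x,b):x\in F_b\}$ is compact. Two points with the same Gauss image lie in a common $F_b$.

At $(x,b)\in\hat M$, let $H:T_xM\to T_x^*M$ be the derivative of $\omega_b$ at its zero $x$. Define $Q:E_b\to T_x^*M$ by $Q(V)=\langle V,\Psi\rangle$. The linearized equation of $\hat M$ is $H\dot x+Q\dot b=0$. The map $Q$ is invertible exactly when $x\notin K$, and then $d\nu=-Q^{-1}H$ and $V=Q^{-1}\beta$.

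Let $Q^\#$ be the adjugate of $Q$, and set
$$
S=Q^\#H^T(Q^\#)^T:\ T_b^*B\to E_b;
$$
this is well defined up to a non-zero factor. Outside $K$, for $\ell\in T_b^*B$,
\begin{equation}\label{xi}
\xi_\ell:=Q^{-1}\nu^*\ell=-(\det Q)^{-2}S\ell.
\end{equation}

Call a point of $\hat M$ {\em ordinary} if $Q$ and $H$ are invertible. Call it a {\em fold} if $Q$ is invertible and $\nu$ has the local form $(s,z)\mapsto(s^2,z)$, where $z\in\R^{n-1}$. Call it a {\em pole} if $\det Q=0$, $\det H\neq0$ and $S\neq0$. At $x\in K$, the kernel of $\Psi$ is spanned by one vector $k$, and $S\neq0$ means that $H(k,k)\neq0$. The points of these three types form an open subset of $\hat M$ that is a manifold, and they are isolated in their fibers.

Suppose that all points of $F_b$ are of these types. Call a covector $\ell\in T_b^*B$ {\em admissible} if:
\begin{itemize}
\item the vectors $S\ell$ at the points of $F_b$ are non-zero and pairwise linearly independent;
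\item at each fold, $\xi_\ell$ and its derivative along $\ker d\nu$ are linearly independent.
\end{itemize}
Here $\ell$ is extended arbitrarily to a 1-form on $B$. Equivalently, the map $[S\ell]$ from $\hat M$ to the projectivization of $E$ is defined, injective and immersive along the fiber over $b$. It is then an embedding near this fiber, so admissibility is an open condition on $(b,\ell)$.

Let $B_0$ be the open set of those $b\notin\nu(\Sigma)$ that have an admissible covector, and put
$$
C=B\setminus B_0,\qquad Z=K\cup\bigcup_{b\in C}F_b.
$$
The set $Z$ is compact and contains $\Sigma$.

\begin{lemma}\label{nice}
Let $b\notin\nu(\Sigma)$. Suppose that all points of $F_b$ are ordinary, except at most one which is a fold or a pole. Suppose also that the operators $S$ at distinct ordinary points are not proportional. Then $b\in B_0$.
\end{lemma}

\proofbegin Admissibility fails on finitely many algebraic subsets of $T_b^*B$; we check that each is proper. Since $n\geq2$, $S\neq0$ at every point of $F_b$. Of two points $x,y\in F_b$, one, say $y$, is ordinary. If $S_x\ell$ were parallel to $S_y\ell$ for all $\ell$, then $S_y^{-1}S_x$ would be a non-zero scalar. Then $x$ would be ordinary as well, contrary to the hypothesis. At a fold, $\nu^*\ell=2l_0s\,ds+l\cdot dz$, so at $s=0$
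$$
\xi_\ell=Q^{-1}(l\cdot dz),\qquad \partial_s\xi_\ell=2l_0Q^{-1}ds+(\partial_sQ^{-1})(l\cdot dz).
$$
These vectors are independent if $l\neq0$ and $l_0$ is large. \proofend

\begin{lemma}\label{generic}
After an arbitrarily small perturbation, which keeps $f$ $A$-skew, no point of $Z\setminus\Sigma$ is a singular point or a multiple point of any $G_t$.
\end{lemma}

\proofbegin The map $G_1$ properly embeds $M\setminus\Sigma$ in $X\setminus G_1(\Sigma)$, and proper embeddings are open in the Whitney topology. So there is a function $\tau$, positive outside $\Sigma$ and flat on $\Sigma$, such that $f+\tau\theta$ is $A$-skew for all $C^2$-small $\theta:M\to\R^{n+2}$. We take $\theta$ generic. By the multijet transversality theorem \cite{GG}, it suffices to show that each forbidden configuration is subject to more independent equations than it has parameters.

Since $A_t$ is invertible, the value of $\Phi_t$ and its symmetrized derivatives at points outside $\Sigma$ can be varied freely. The remaining part of each derivative is determined by lower order jets of $f$. In particular, the symmetric part of $H$ can be varied while $Q$ and the skew part of $H$ stay fixed.

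The equality $G_t(x)=G_t(y)$ with a given $y\in\Sigma$ imposes $2n$ equations on the $n+1$ parameters $(t,x)$. A multiple point in $K$ imposes $2n+2$ equations on the $2n+1$ parameters $(t,x,y)$. A singular point in $K$ imposes $2n+2$ equations on the $2n$ parameters consisting of $t$, $x$ and a kernel direction. So none of these occurs.

It remains to consider $x\notin K$ with $b=\nu(x)\in C$. The pair $(t,b)$ has $n+1$ parameters. Each point of $F_b$ that we mark adds $n$ parameters and $n$ equations.

\smallskip
\noindent{\bf Claim}: the condition $b\in C$ imposes at least two more equations.
\smallskip

If $b\in\nu(\Sigma)$, it imposes $n$. Otherwise the hypothesis of Lemma \ref{nice} fails at one or two points of $F_b$, which we mark. They may coincide with the other marked points.

The condition $\det Q=0$ is one equation. The vanishing of $H$ on a given $r$-plane is $rn-r(r-1)/2$ equations on its symmetric part, and the plane depends on $r(n-r)$ parameters. So corank $r$ for $H$ costs $r(r+1)/2$ equations. Thus two non-ordinary points cost at least two equations, and so does one point with $r\geq2$.

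A point with $\det Q=0$ that is not a pole satisfies one more equation, $\det H=0$ or $H(k,k)=0$. A point with $\det Q\neq0$ and $r=1$ that is not a fold satisfies one more equation, on the third derivative of $f$: the second derivative of $\omega_b$ along $\ker H$ lies in the image of $H$. Finally, proportionality of $S$ at two ordinary points confines the symmetric part of one $H$ to a line. This costs $n(n+1)/2-1\geq2$ equations, and the claim is proved.

\smallskip
At most $n-1$ parameters remain. A multiple point imposes $n$ further equations $V(x)=V(y)$ on the values of $\alpha_t$. A singular point imposes $n$ further equations $\partial_kV=0$, with $k\in\ker H$, on the symmetrized derivative of $\alpha_t$. The direction of $k$ adds $r-1$ parameters, which is harmless because $r(r+1)/2-(r-1)\geq2$ for $r\geq2$. In both cases the new equations are independent of the previous ones and outnumber the parameters. \proofend

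From now on $f$ is as in Lemma \ref{generic}.

\begin{lemma}\label{straight}
There is a 1-form $\alpha$, equal to $\alpha_0$ in a neighborhood $U$ of $Z$, such that $(\Psi,\alpha)$ is a monomorphism whose Gauss map is an embedding off $\Sigma$.
\end{lemma}

\proofbegin Near $\Sigma$ one has $G_t=G_1$ and $\dot\alpha_t=0$. By Lemma \ref{generic} and compactness, all the $G_t$ restrict to embeddings off $\Sigma$ on one neighborhood of $Z$. Hence there is a smooth family of maps $\mu_t:X\to(\R^{n+2})^*$ such that
$$
\dot\alpha_t(x)=\mu_t(G_t(x))\circ\Phi_t(x)
$$
for all $x$ in a smaller neighborhood $U$. Consider the differential equation
$$
\dot\Phi=\big(\mu_t({\rm im}\,\Phi)\circ\Phi\big)\,e_{n+2}
$$
on monomorphisms $\R^n\to\R^{n+2}$. It has the form $\dot\Phi=Y\Phi$ with $Y$ bounded, and it is $GL(n)$-equivariant. So its flow exists for $t\in[0,1]$ and covers an isotopy of $X$. The flow changes only the last component, and $\Phi_t(x)$ is a trajectory for each $x\in U$. Apply the flow to $\Phi_1$, backward from $t=1$ to $t=0$. The result is the desired $(\Psi,\alpha)$. \proofend

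\subsection{Convex integration}

We use the following form of Gromov's theorem; see \cite[Section 2.4.3]{Gr}, \cite[Chapter 18]{EM}, or \cite[Theorem 3.11]{MP}. Let $P$ be a finite-dimensional vector space and ${\cal R}\subset J^1(B_0,P)$ an open set. A {\em principal subspace} for a coordinate $y$ consists of the jets at a point $b$ of the maps $u+(y-y(b))p$, where $u$ is fixed and $p\in P$.

\smallskip
{\em Suppose that $B_0$ is covered by charts in which the complement of $\cal R$ meets every principal subspace, for every coordinate, in finitely many affine subspaces of codimension at least two. Let a section of $\cal R$, with underlying map $u_0$, equal $j^1u_0$ outside a compact set. Then there is a map $u$ with $j^1u(B_0)\subset\cal R$ that is arbitrarily $C^0$-close to $u_0$ and equals $u_0$ outside a compact set.}
\smallskip

\noindent{\bf Proof of Lemma \ref{onefn}}. Say that a 1-form $\beta$, equal to $\alpha_0$ at the points of $K$, is {\em good over} $b\in B_0$ if the Gauss map of $(\Psi,\beta)$ is injective on $F_b$ and is an immersion at the points of $F_b$. Since $\hat M$ is compact, this condition is open in $(b,\beta)$, with the $C^1$ topology on $\beta$. The form $\alpha$ is good over every $b\in B_0$.

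Let $J=\det(\Psi^T\Psi)$, computed in some metric on $M$. Choose a smooth function $\rho\geq0$ with zero set $K$ that is divisible by $\exp(-1/J)$ and satisfies $\rho\leq\eta$ outside $K$. Let $P\subset C^\infty(M)$ be a finite-dimensional space, to be specified, containing the constants and the coordinates of an embedding of $M$. For a map $u:B\to P$, $b\mapsto u_b$, set
$$
\phi_u(x)=\rho(x)\,u_{\nu(x)}(x).
$$
The derivatives of $\nu$ grow at most as powers of $1/J$. So $\phi_u$ extends to a smooth function on $M$, flat on $K$, and it depends continuously on $u$.

Whether $\alpha_0+d\phi_u$ is good over $b$ depends only on the 1-jet of $u$ at $b$. Indeed, if this jet vanishes, then near a point of $F_b\setminus K$ the form $d\phi_u$ is a sum of terms with factors $y\circ\nu$, where $y(b)=0$. Such terms vanish on $F_b$, together with their derivatives along $\ker d\nu$. Thus goodness defines an open set ${\cal R}\subset J^1(B_0,P)$.

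Admissible covectors at $b\in B_0$ form a non-empty open set. So near $b$ there are coordinates whose differentials are all admissible. Let $y$ be one of them, and let $\xi=\xi_{dy}$ be as in (\ref{xi}). Adding $(y-y(b))p$ to $u$ changes $V$ by $\rho p\,\xi$, up to terms of the kind just discarded. Goodness over $b$ can fail in two ways: for two points $x,x'\in F_b\setminus K$,
$$
(V+\rho p\,\xi)(x)=(V+\rho p\,\xi)(x'),
$$
or, at a fold $x$ with kernel vector $k$,
$$
\partial_k(V+\rho p\,\xi)(x)=0.
$$
There is no failure at the poles: the 1-jets there are those of $G_0$, and Lemma \ref{generic} applies. By admissibility, the first equation has at most one solution $(p(x),p(x'))$, and the second has at most one solution $(p(x),\partial_kp(x))$. Each therefore defines an affine subspace of $P$ of codimension two, or the empty set. Since $F_b$ is finite, $\cal R$ satisfies the hypothesis of Gromov's theorem.

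We now construct a section of $\cal R$. Let $\delta=\alpha-\alpha_0$; it vanishes in $U$.

\smallskip
\noindent{\bf Claim}: there is a smooth family of functions $\psi_b$, $b\in B$, supported in one compact subset of $M\setminus K$, such that

(i) $d\psi_b-\delta$ vanishes on $F_b$, and so does its derivative along $\ker d\nu$ at the folds;

(ii) $|\psi_b|<\rho/2$ on $F_b\setminus K$;

(iii) $\psi_b=0$ for $b$ near $C$.
\smallskip

Conditions (i) and (ii) are convex, so it suffices to work locally in $b$ and use a partition of unity. For $b$ near $C$ one has $F_b\subset U$, and we take $\psi_b=0$. Let $b_0\in B_0$. At each point of $F_{b_0}\setminus K$, choose centered coordinates $(s,z)$, and coordinates $(y_0,y)$ on $B$, in which $\nu$ is $(s,z)$ or $(s^2,z)$. Write $\delta=a\,ds+c\cdot dz$, and for $b=(y_0,y)$ put
$$
\psi_b(s,z)=\int_0^sa(r,y)\,dr+(z-y)\cdot c(s,y).
$$
Then $d\psi_b=\delta$ along the curve $z=y$. This curve contains the nearby points of $F_b$ and is tangent to $\ker d\nu$ at the folds. Cut off these functions so that they have disjoint supports in $M\setminus K$, and add them. For $b$ near $b_0$, the other points of $F_b$ are near the poles, where both $\psi_b$ and $\delta$ vanish. So (i) holds, and (ii) holds because $\psi_{b_0}=0$ on $F_{b_0}$. The claim follows.

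\smallskip
By (i), $\alpha_0+d\psi_b$ is good over $b\in B_0$. Using a fine partition of unity on $B$, approximate the map $b\mapsto\psi_b/\rho$, uniformly in $C^2(M)$, by a map $u_0$ into a finite-dimensional space $P$ as above. We can keep $u_0=0$ near $C$. Assign to $b\in B_0$ the jet with value $u_0(b)$ and zero derivative. By openness this is a section of $\cal R$, and it equals $j^1u_0$ near $C$.

Gromov's theorem gives a solution $u$ that vanishes near $C$. By (ii) and $C^0$-closeness, $|\phi_u|\leq\rho$. The form $\alpha_0+d\phi_u$ is good over every $b\in B_0$. For $b\in C$, it has the same 1-jets on $F_b$ as $\alpha$, and $\phi_u$ vanishes near $\Sigma$. Hence the Gauss map of $(\Psi,\alpha_0+d\phi_u)$ is an embedding off $\Sigma$. \proofend

This completes the proof of Theorem \ref{hpr}, and with it those of Theorems \ref{main} and \ref{sharp}.

\subsection{Cylinders over convex hypersurfaces}

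Now we prove Theorem \ref{cyl}. Let $h$ be the support function of $W$, extended to $\R^{n+1}\setminus\{0\}$ as a homogeneous function of degree 1. For $x\in S^n$, let $R(x)$ be its Hessian restricted to $x^\perp$; it is positive definite. Parameterize $W$ by its unit normal. A section of the cylinder is given by a function $v$ on $S^n$, and its tangent space is the graph of the linear function $\langle R^{-1}\grad v,\cdot\rangle$ on $x^\perp$. Put $v_\pm(x)=v(\pm x)$. As in \cite[Lemma 3.2]{TT}, the section is skew if and only if
\begin{equation}\label{cylrel}
R(x)^{-1}\grad v_+(x)+R(-x)^{-1}\grad v_-(x)\neq0
\end{equation}
for all $x$.

\begin{lemma}
The operators $R(x)$ and $R(-x)$ are not proportional for some $x$.
\end{lemma}

\proofbegin Otherwise, with $k(x)=h(-x)$, there is a positive function $c$ such that $dh_{x_j}=c\,dk_{x_j}$ for all $j$. Hence $dc\wedge dk_{x_j}=0$. The covectors $dk_{x_j}$ span a space of dimension $n\geq2$, so $c$ is constant. Since $c(x)c(-x)=1$, we have $c=1$. Then $h-k$ is linear, which means that $W$ is centrally symmetric. \proofend

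On a small ball $B_0\subset S^n$ around such a point, choose coordinates such that $R(x)^{-1}\grad y$ and $R(-x)^{-1}\grad y$ are independent for each coordinate $y$. Regard (\ref{cylrel}) as a relation for maps $(v_+,v_-):B_0\to\R^2$. It fails at no more than one point of each principal plane.

Take an even function $v$ with finitely many critical points, all in $B_0\cup(-B_0)$. The operator $R(x)^{-1}+R(-x)^{-1}$ is positive definite, so $v$ satisfies (\ref{cylrel}) away from its critical points. Since $\chi(\RP^n)=0$, the field $\grad v$ can be changed on a compact subset of $B_0$ so that it has no zeros in $B_0$. Substituting this field for both gradients in (\ref{cylrel}) gives a section of the relation. By Gromov's theorem, $v$ can be changed on a compact subset of $B_0\cup(-B_0)$ so that (\ref{cylrel}) holds everywhere. Theorem \ref{cyl} is proved.

\end{document}
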